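# The HSP theorem without enough projectives: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general HSP theorem of Milius and Urbat assumes that there are enough projectives among the contexts over which equations are formed. We remove this assumption. For classes closed under all products, we then determine exactly when the conclusion of their theorem holds.

This closes the gap in Kawase's theorem on eliminating filtered colimits. We also show that the quantitative variety theorem of Mardare, Panangaden and Plotkin fails in the one case that Milius and Urbat did not recover. Finally, we refute the Almeida–Klíma conjecture for semigroups and monoids, which would have sharpened the lattice form of the HSP theorem.

## 1. Known results and what is new

Milius and Urbat [MU] fix a category $\mathscr A$ with a proper factorization system $(\mathcal E,\mathcal M)$, a full subcategory $\mathscr A_0$, a class $\Lambda$ of cardinals, and a class $\mathscr X$ of objects. We call the members of $\mathscr X$ *contexts*. Quotients and subobjects are taken with respect to $\mathcal E$ and $\mathcal M$.

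Call $q\colon B\to A$ an *$\mathscr X$-surjection* if every morphism from a context to $A$ lifts along $q$. Let $\mathcal E_{\mathscr X}$ be the class of $\mathscr X$-surjections in $\mathcal E$. The hypotheses of [MU] are:

- **(A1)** $\mathscr A$ has $\Lambda$-products.
- **(A2)** $\mathscr A_0$ is closed under isomorphisms, $\Lambda$-products, and those subobjects that are quotients of contexts.
- **(A3)** Every object of $\mathscr A_0$ is an $\mathcal E_{\mathscr X}$-quotient of a context.

Their main theorem [MU, Theorem 3.16] says that a subclass of $\mathscr A_0$ is equational if and only if it is closed under $\mathcal E_{\mathscr X}$-quotients, subobjects and $\Lambda$-products. Earlier categorical HSP theorems [BH, NS] also assume enough projectives.

Hypothesis (A3) is restrictive. If $\mathscr A$ is co-wellpowered and $\mathscr A_0$ is not essentially small, it fails for every *set* of contexts. In particular, it fails for finitely generated free algebras. The later theorem for relational structures [JMU] meets (A3) by allowing arbitrarily large "clustered" contexts.

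For contexts of bounded size, one generally needs closure under filtered colimits as well. Adámek, Rosický and Vitale [ARV] showed that this extra condition can be dropped for algebras with finitely many sorts, but not in general for infinitely many.

The strongest general result I know is Kawase's [Ka], extended to infinitary theories in [Kb]. It drops the extra condition when the whole base category satisfies the ascending chain condition (ACC) for the preorder "there is a morphism". Conversely, under an additional hypothesis, he derives ACC for finitely presentable objects. He describes his condition as "nearly necessary".

**The new results.**

- Theorem A drops (A3) in the full generality of [MU], at the price of a different closure operator. Its proof is routine, and the later results build on it.
- **Theorem B is the main result.** It keeps the operators H, S, P, computes $\mathsf{HSP}(\mathcal K)$ without (A3), and gives a necessary and sufficient condition for the HSP theorem.
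- Theorem C gives an exact criterion for contexts that are not closed under coproducts, uniformly in the algebraic structure.
- Theorems D and E settle the questions above on filtered colimits and quantitative algebras.
- Theorem F, which is independent of the others, refutes the Almeida–Klíma conjecture.

The exact criteria concern $\mathscr A_0=\mathscr A$ and arbitrary products. For other choices of $\mathscr A_0$ and $\Lambda$, the general statement proved here is Theorem A.

## 2. The general theorems

Categories are locally small. We use the following standard facts about proper factorization systems:

- $gf\in\mathcal E$ implies $g\in\mathcal E$;
- $gf\in\mathcal M$ implies $f\in\mathcal M$;
- $\mathcal M$ is closed under products.

The *coimage* of a morphism is the $\mathcal E$-part of its factorization.

As in [MU], an *equation* over a context $X$ is a class $\mathscr T$ of quotients of $X$, with codomains in $\mathscr A_0$, that has two properties:

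- for each family of members indexed by some $\lambda\in\Lambda$, there is one member through which they all factor;
- it is closed under postcomposition with $\mathcal E_{\mathscr X}$-morphisms into $\mathscr A_0$.

An object $A$ *satisfies* $\mathscr T$ if every morphism $X\to A$ factors through a member of $\mathscr T$. A single quotient stands for the equation consisting of all quotients that factor through it. A class is *equational* if it consists of all $\mathscr A_0$-models of some collection of equations.

For $\mathcal K\subseteq\mathscr A_0$, define the following subclasses of $\mathscr A_0$:

- $\mathsf P\mathcal K$: the $\Lambda$-products of members of $\mathcal K$;
- $\mathsf S\mathcal K$: the subobjects of members of $\mathcal K$;
- $\mathsf H\mathcal K$: the codomains of $\mathscr X$-surjections with domain in $\mathcal K$;
- $\mathsf L\mathcal K$: the objects $A$ such that every morphism from a context to $A$ factors through some member of $\mathcal K$;
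- $\overline{\mathcal K}$: the models of all equations valid in $\mathcal K$.

A *variety* is a class closed under $\mathsf H$, $\mathsf S$ and $\mathsf P$.

Suppose that $A$ is a quotient of a coproduct of contexts. The quotient map lifts along any $\mathscr X$-surjection into $A$, so that surjection lies in $\mathcal E$. Thus our varieties are those of [MU] whenever the contexts generate $\mathscr A_0$ in this sense, and in particular under (A3).

**Theorem A.** *Assume only (A1) and (A2). If $\mathcal K\subseteq\mathscr A_0$ is closed under $\mathsf S$ and $\mathsf P$, then $\overline{\mathcal K}=\mathsf L\mathcal K$. A class is equational if and only if it is closed under $\mathsf L$, $\mathsf S$ and $\mathsf P$.*

Always $\mathsf H\mathcal K\subseteq\mathsf L\mathcal K$. Under (A3) the two are equal: if an $\mathscr X$-surjection $X\to A$ factors through $K$, then $K\to A$ is an $\mathscr X$-surjection. So Theorem A contains the theorem of [MU].

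Now let $\kappa$ be an infinite regular cardinal. We call $(\mathscr A,\mathscr X)$ a *$\kappa$-ary setting* if $\mathscr A_0=\mathscr A$, the class $\Lambda$ contains all cardinals, and the following hold.

- **(C1)** $\mathscr A$ has products and colimits.
- **(C2)** For each $\kappa$-directed diagram of subobjects of an object $B$, the induced morphism from its colimit to $B$ lies in $\mathcal M$. We call this colimit the *union*.
- **(C3)** Every object receives an $\mathscr X$-surjection from a coproduct of contexts.

Condition (C3) follows from (A3). It also holds for every set $\mathscr X$: take the coproduct indexed by all morphisms from contexts to the given object.

Conditions (C1) and (C2) hold with $\kappa=\aleph_0$ for ordinary, many-sorted, ordered, nominal and quantitative algebras of a finitary signature. They also hold in every locally $\kappa$-presentable category with the (strong epi, mono) factorization.

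Write $X\le A$ if there is a morphism $X\to A$. Write $X<A$ if moreover $A\not\le X$. Put
$$\mathscr X_A=\{X\in\mathscr X: X\le A\}.$$
An object is *trivial* if it satisfies every equation.

A *guarded equation* is a pair $(\mathscr G,\mathscr T)$, where $\mathscr G\subseteq\mathscr X$ and $\mathscr T$ is an equation. An object $A$ satisfies it if $\mathscr G\not\subseteq\mathscr X_A$ or $A$ satisfies $\mathscr T$. Guards abstract the unused quantified variables of many-sorted equational logic [GM].

**Theorem B.** *Let $(\mathscr A,\mathscr X)$ be a $\kappa$-ary setting in which $\mathscr X$ is closed under coproducts of fewer than $\kappa$ objects.*

1. *An object $A$ lies in $\mathsf{HSP}\mathcal K$ if and only if it satisfies every equation valid in*
$$\mathcal K_A=\{K\in\mathcal K:\mathscr X_A\subseteq\mathscr X_K\}.$$
2. *The varieties are exactly the classes defined by guarded equations.*
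3. *The following are equivalent:*
   - *(a) every variety is equational;*
   - *(b) $\overline{\mathcal K}=\mathsf{HSP}\mathcal K$ for every class $\mathcal K$;*
   - ***(W)** for every nontrivial $A$, the preordered class $\mathscr X_A$ has a greatest element.*

Condition (A3) asks for a quotient $X\to A$ through which every morphism $X'\to A$ from a context factors. Condition (W) asks only for some morphism $X\to A$ such that each such $X'$ has some morphism to $X$. No triangle has to commute, and no morphism has to be a quotient.

For example, take ordinary, ordered or quantitative finitary algebras, with contexts free on finite sets, posets or metric spaces. Then (A3) fails. But (W) holds, because the free algebra on one point is greatest in $\mathscr X_A$ for every nonempty $A$, and the empty algebra is trivial.

Closure under coproducts is needed in Theorem B. For groups with $\mathscr X=\{\mathbb Z\}$, condition (W) holds, but commutativity is not expressible by one-variable laws. The next theorem treats contexts without this closure property.

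An object $G$ is *$\kappa$-generated* if every morphism from $G$ to a $\kappa$-directed union factors through a member of the union. An *extension* of a $\kappa$-ary setting $(\mathscr B,\mathscr C)$ is a $\kappa$-ary setting $(\mathscr A,F\mathscr C)$, where $F\colon\mathscr B\to\mathscr A$ is a left adjoint, such as a free-algebra functor.

**Theorem C.** *Let $(\mathscr B,\mathscr C)$ be a $\kappa$-ary setting in which every object is a $\kappa$-directed colimit of $\kappa$-generated objects. The following are equivalent.*

1. *In every extension of $(\mathscr B,\mathscr C)$, every variety is equational.*
2. *For every coproduct $Y$ of objects of $\mathscr C$ and every $g\colon G\to Y$ with $G$ $\kappa$-generated, there are $C\in\mathscr C$ and $Y\xrightarrow{r}C\xrightarrow{s}Y$ with $srg=g$.*

Condition 2 is a nonadditive analogue of local pure-projectivity of modules [Az].

## 3. Proof of Theorem A

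Let $\mathscr T$ be an equation over $X$. Its models are closed under subobjects by diagonal fill-in. They are closed under $\Lambda$-products because the components of a morphism $X\to\prod A_i$ all factor through one member of $\mathscr T$. They are closed under $\mathsf L$ because a morphism from $X$ that factors through a model also factors through a member of $\mathscr T$. Hence $\mathsf L\mathcal K\subseteq\overline{\mathcal K}$.

Let $\mathcal K$ be closed under $\mathsf S$ and $\mathsf P$. For each context $X$, let $\mathscr T_X$ consist of the quotients of $X$ that have codomain in $\mathscr A_0$ and factor through an object of $\mathcal K$.

If $f\colon X\to K$ with $K\in\mathcal K$, then the image of $f$ lies in $\mathscr A_0$ by (A2), and hence in $\mathcal K$. So the coimage of $f$ belongs to $\mathscr T_X$.

The class $\mathscr T_X$ is clearly closed under the required postcompositions. Suppose that $e_i\in\mathscr T_X$, for $i<\lambda\in\Lambda$, factors through $f_i\colon X\to K_i$ with $K_i\in\mathcal K$. Then every $e_i$ factors through the coimage of $\langle f_i\rangle\colon X\to\prod K_i$, which belongs to $\mathscr T_X$.

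Thus $\mathscr T_X$ is an equation valid in $\mathcal K$. An object of $\mathscr A_0$ satisfying all the $\mathscr T_X$ lies in $\mathsf L\mathcal K$. Hence $\overline{\mathcal K}=\mathsf L\mathcal K$, and the second assertion follows. ∎

In a $\kappa$-ary setting, $\mathsf{SP}\mathcal K$ is closed under $\mathsf S$ and $\mathsf P$. Therefore
$$\mathsf{HSP}\mathcal K\subseteq\mathsf{LSP}\mathcal K=\overline{\mathcal K}.\tag{1}$$

## 4. Proofs of Theorems B and C

Both theorems rest on the following lemma. The morphisms $f_j$ in it need not be compatible with one another.

**Gluing Lemma.** *In a $\kappa$-ary setting, let $p\colon Y\to A$ be an $\mathscr X$-surjection, and let $(\iota_j\colon Y_j\to Y)$ be a $\kappa$-directed colimit. Suppose that for each $j$ there is $f_j\colon Y\to P_j$ such that $p\iota_j$ factors through the coimage of $f_j\iota_j$. Then $A\in\mathsf{HS}\{\prod_jP_j\}$.*

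*Proof.* Put $P=\prod_jP_j$, with projections $\pi_j$, and put $f=\langle f_j\rangle$. Factor $f\iota_j=m_je_j$, with $e_j\colon Y_j\to E_j$ in $\mathcal E$ and $m_j\in\mathcal M$.

For each connecting morphism $y_{jk}\colon Y_j\to Y_k$, diagonal fill-in gives $d_{jk}\colon E_j\to E_k$ with
$$d_{jk}e_j=e_ky_{jk},\qquad m_kd_{jk}=m_j.$$
So the $E_j$ form a $\kappa$-directed diagram of subobjects of $P$. Let $(c_j\colon E_j\to E)$ be its colimit. By (C2), $E$ is a subobject of $P$. The morphisms $c_je_j$ form a cocone and induce $e\colon Y\to E$.

Factor $f_j\iota_j=m'e'$ with $e'\in\mathcal E$ and $m'\in\mathcal M$. Since $(\pi_jm_j)e_j=m'e'$, diagonal fill-in shows that $e'$ factors through $e_j$. By hypothesis, we therefore have $p\iota_j=q_je_j$ for some $q_j\colon E_j\to A$. Now
$$q_kd_{jk}e_j=q_ke_ky_{jk}=p\iota_j=q_je_j.$$
As $e_j$ is epic, the $q_j$ form a cocone. The induced morphism $q\colon E\to A$ satisfies $qe=p$, so it is an $\mathscr X$-surjection. ∎

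### Proof of Theorem B

**Part 1.** Suppose that $B\to A$ is an $\mathscr X$-surjection and that $B$ is a subobject of $\prod K_i$, with $K_i\in\mathcal K$. Then $\mathscr X_A\subseteq\mathscr X_B\subseteq\mathscr X_{K_i}$ for every $i$. So $A\in\mathsf{HSP}(\mathcal K_A)\subseteq\overline{\mathcal K_A}$.

Conversely, let $A\in\overline{\mathcal K_A}=\mathsf{LSP}(\mathcal K_A)$. By (C3), choose an $\mathscr X$-surjection
$$p\colon Y=\coprod_{i\in I}X_i\to A,\qquad X_i\in\mathscr X.$$
The object $Y$ is the $\kappa$-directed colimit of its subcoproducts $\iota_J\colon Y_J\to Y$ with $|J|<\kappa$. Each $Y_J$ is a context. So $p\iota_J$ factors through some $h_J\colon Y_J\to B_J$, where $n_J\colon B_J\to P_J$ is a subobject of a product $P_J$ of members of $\mathcal K_A$.

Every $X_i$ belongs to $\mathscr X_A$. It therefore has a morphism to every member of $\mathcal K_A$, and hence to $P_J$. Choosing such morphisms for $i\notin J$, we extend $n_Jh_J$ to a morphism $f_J\colon Y\to P_J$.

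Since $n_J\in\mathcal M$, the coimage of $f_J\iota_J=n_Jh_J$ is the coimage of $h_J$, and $p\iota_J$ factors through it. The Gluing Lemma gives $A\in\mathsf{HSP}\mathcal K$.

**Part 2.** Let $\mathcal K$ satisfy $(\mathscr G,\mathscr T)$, and let $A\in\mathsf{HSP}\mathcal K$ with $\mathscr G\subseteq\mathscr X_A$. Then $\mathcal K_A$ satisfies $\mathscr T$, and so does $A$ by part 1. Thus guarded equations define varieties.

Conversely, let $\mathcal V$ be a variety and $A\notin\mathcal V$. By part 1, some equation $\mathscr T$ holds in $\mathcal V_A$ and fails in $A$. The guarded equation $(\mathscr X_A,\mathscr T)$ then holds in $\mathcal V$ and fails in $A$.

**Part 3.** Clearly (b) implies (a).

*(a) implies (W).* This argument generalizes the many-sorted counterexample discussed in [ARV]. Let $A$ fail an equation $\mathscr T$, and let $\mathcal V$ be the variety defined by $(\mathscr X_A,\mathscr T)$. Then $A\notin\mathcal V$, and $\mathcal V=\mathsf L\mathcal V$ by (a).

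So some morphism $X\to A$ from a context factors through no member of $\mathcal V$. It factors through $X$ itself, so $X\notin\mathcal V$. In particular, $X$ meets the guard: every member of $\mathscr X_A$ has a morphism to $X$. Thus $X$ is greatest in $\mathscr X_A$.

*(W) implies (b).* Let $A\in\overline{\mathcal K}$. By part 1, it suffices to show that $A\in\overline{\mathcal K_A}$. This is clear if $A$ is trivial.

Otherwise, choose $h_0\colon X_0\to A$ with $X_0$ greatest in $\mathscr X_A$. Let $h\colon X\to A$ be any morphism from a context. By (1), the morphism $[h,h_0]\colon X+X_0\to A$ factors through a subobject of a product $\prod K_i$ of members of $\mathcal K$.

Then $X_0\le K_i$, so $K_i\in\mathcal K_A$ for every $i$. Thus $h$ factors through a member of $\mathsf{SP}(\mathcal K_A)$. Hence $A\in\mathsf{LSP}(\mathcal K_A)=\overline{\mathcal K_A}$. ∎

### Proof of Theorem C

*2 implies 1.* Let $(\mathscr A,F\mathscr C)$ be an extension, with $F\dashv U$. Let $\mathcal V$ be a variety and $A\in\mathsf L\mathcal V$. By Theorem A, it suffices to show that $A\in\mathcal V$.

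Choose a $\mathscr C$-surjection $Y\to UA$ from a coproduct of objects of $\mathscr C$. Its transpose $p\colon FY\to A$ is an $F\mathscr C$-surjection. Write $Y$ as a $\kappa$-directed colimit $(g_j\colon G_j\to Y)$ of $\kappa$-generated objects. Choose $Y\xrightarrow{r_j}C_j\xrightarrow{s_j}Y$ with $C_j\in\mathscr C$ and $s_jr_jg_j=g_j$.

Since $A\in\mathsf L\mathcal V$, we can write $p\circ Fs_j=k_jl_j$, with $l_j\colon FC_j\to P_j$ and $P_j\in\mathcal V$. Put $f_j=l_j\circ Fr_j$. Then
$$k_j\circ f_j\circ Fg_j=p\circ Fg_j.$$
The morphisms $Fg_j$ form a colimit cocone. So the Gluing Lemma gives $A\in\mathcal V$.

*1 implies 2.* Fix $g\colon G\to Y$ as in condition 2. We adjoin one predicate of arity $G$. Let $\mathscr A$ be the category of pairs $(B,R)$ with $R\subseteq\mathscr B(G,B)$. A morphism $(B,R)\to(B',R')$ is a morphism $f\colon B\to B'$ with $fR\subseteq R'$.

Products and colimits are formed in $\mathscr B$. A product carries the componentwise predicate, and a colimit carries the union of the images of the predicates.

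Take as quotients the morphisms carried by $\mathcal E$. Take as subobjects those $m\in\mathcal M$ with $R=\{h: mh\in R'\}$. This is a proper factorization system: factor in $\mathscr B$ and pull the predicate back to the middle object. It satisfies (C2), because every morphism from $G$ to a $\kappa$-directed union factors through a member.

The functor $FB=(B,\emptyset)$ is left adjoint to the forgetful functor, and (C3) transfers by transposition. So $(\mathscr A,F\mathscr C)$ is an extension. Put
$$\mathcal V=\{(B,R): fg\in R\text{ for all }f\colon Y\to B\}.$$
This class is closed under products and subobjects. It is closed under $\mathsf H$ because morphisms from $Y$ lift along $\mathscr C$-surjections. By condition 1, $\mathsf L\mathcal V=\mathcal V$.

Let $R_0$ be the set of all composites $srg$, where $Y\xrightarrow{r}C\xrightarrow{s}Y$ and $C\in\mathscr C$. Every morphism $s\colon FC\to(Y,R_0)$ factors through
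$$(C,\{rg\mid r\colon Y\to C\})\in\mathcal V.$$
Hence $(Y,R_0)\in\mathcal V$. Taking $f=\mathrm{id}_Y$ gives $g\in R_0$, which is condition 2. ∎

## 5. Exactly when filtered colimits can be eliminated

Let $U\colon\mathscr A\to\mathscr B$ be a functor between locally $\kappa$-presentable categories that preserves $\kappa$-filtered colimits and has a left adjoint $F$. Let $\mathscr A$ carry a proper factorization system satisfying (C2). Take $\mathscr X=F(\mathscr B_\kappa)$, where $\mathscr B_\kappa$ is the class of $\kappa$-presentable objects.

Theorem B applies, and all contexts are $\kappa$-presentable. Say that *elimination holds for $U$* if every variety is closed under $\kappa$-filtered colimits.

This includes Kawase's setting. There $U$ comes from a morphism of partial Horn theories, the subobjects are the closed monomorphisms, and the $\mathscr X$-surjections are his $U$-local retractions.

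By a *$\kappa$-chain* we mean a sequence $(X_\alpha)_{\alpha<\kappa}$ with $X_\alpha<X_\beta$ whenever $\alpha<\beta$.

**Theorem D.**

1. *Elimination holds for $U$ if and only if every $\kappa$-chain of contexts has a trivial coproduct.*
2. *Elimination holds for all $U$ with codomain $\mathscr B$ if and only if $\mathscr B_\kappa$ contains no $\kappa$-chain.*
3. *Let $\mathscr B$ also carry a proper factorization system satisfying (C2). Elimination holds for all $U$ with $\mathcal M_{\mathscr A}=U^{-1}\mathcal M_{\mathscr B}$ if and only if the coproduct of every $\kappa$-chain in $\mathscr B_\kappa$ is a subobject of the terminal object.*

In Kawase's terms, part 2 is the exact condition for all theory morphisms, and part 3 is the exact condition for all relative algebraic theories. The functors used below to prove necessity are of those two kinds.

*Proof.* We first show that a variety $\mathcal V$ is equational if and only if it is closed under $\kappa$-filtered colimits. Such a colimit of members of $\mathcal V$ lies in $\mathsf L\mathcal V$, which proves one direction.

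For the other direction, recall that $\mathscr A$ is co-wellpowered [AR, Theorem 1.58]. So each object $Z$ has an epic reflection $Z\to RZ$ into $\mathcal V$: the coimage of the tuple of all its quotients with codomain in $\mathcal V$.

Let $A\in\mathsf L\mathcal V$, and take $p\colon Y\to A$ and $Y_J$ as in the proof of Theorem B. Each $p\iota_J$ factors uniquely through $Y_J\to RY_J$. So $p$ factors through $\operatorname{colim}_JRY_J\in\mathcal V$, and $A\in\mathsf H\mathcal V=\mathcal V$.

By Theorem B, elimination is therefore equivalent to (W).

**Part 1.** Let $Y$ be the coproduct of a $\kappa$-chain $(X_\alpha)$ of contexts. A context $X\le Y$ maps to a subcoproduct with fewer than $\kappa$ summands. So $X\le X_\alpha$ for some $\alpha$, and then $X_{\alpha+1}\not\le X$. Thus $\mathscr X_Y$ has no greatest element, and (W) forces $Y$ to be trivial.

Conversely, suppose that (W) fails at $A$. Choose an equation $\mathscr T$ and a morphism $h\colon X_0\to A$ witnessing its failure in $A$. The preorder $\mathscr X_A$ is $\kappa$-directed and has no greatest element, so every subset of size less than $\kappa$ has a strict upper bound.

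We can therefore extend $X_0$ to a $\kappa$-chain in $\mathscr X_A$. The morphism $h$ factors through the injection $X_0\to\coprod X_\alpha$. So this coproduct also fails $\mathscr T$.

**Part 2.** Suppose that $\mathscr B_\kappa$ has no $\kappa$-chain. The same construction shows that $\{C\in\mathscr B_\kappa:C\le UA\}$ has a greatest element $C_0$. By adjunction, $FC_0$ is greatest in $\mathscr X_A$.

Conversely, let $(C_\alpha)$ be a $\kappa$-chain in $\mathscr B_\kappa$. Adjoin a nullary predicate: take $\mathscr A=\mathscr B\times\{0<1\}$, with $U$ the projection. Use any proper factorization system satisfying (C2) on the first factor, and (all morphisms, identities) on the second.

Then $FC=(C,0)$. The coproduct $(\coprod C_\alpha,0)$ fails the equation $(\emptyset,0)\to(\emptyset,1)$, where $\emptyset$ is initial. By part 1, elimination fails.

**Part 3.** In $(\mathscr B,\mathscr B_\kappa)$, the trivial objects form $\mathsf{HS}\{1\}$, by Theorem B(1) with $\mathcal K=\emptyset$. The contexts generate, so a $\mathscr B_\kappa$-surjection from a subobject of $1$ lies in $\mathcal E\cap\mathcal M$ and is invertible. Thus the trivial objects are exactly the subobjects of $1$.

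By part 1, the stated condition is therefore equivalent to elimination for $U=\mathrm{Id}$, that is, to (W) in $\mathscr B$. This proves necessity.

For sufficiency, let $A\in\mathscr A$ be nontrivial. Then $A$ is not a subobject of $1$, and so neither is $UA$. Hence there is a greatest $C_0\le UA$ in $\mathscr B_\kappa$, and $FC_0$ is greatest in $\mathscr X_A$. ∎

**Kawase's condition is not necessary.** Let $\mathscr B$ be the category of commutative $\mathbb C$-algebras, with $\kappa=\aleph_0$. By the Nullstellensatz, every nonzero finitely presented algebra maps to the initial algebra $\mathbb C$. So $\mathscr B_{\aleph_0}$ has only two equivalence classes under $\le$, and elimination holds for every $U$. But $\mathscr B$ fails ACC:
$$\mathbb C<\mathbb C(t_1)<\mathbb C(t_1,t_2)<\cdots.$$

**Directed graphs fail for every $\kappa$.** Take as contexts the digraphs with fewer than $\kappa$ vertices. The strict well-orders $(\alpha,<)$, for $\alpha<\kappa$, form a $\kappa$-chain with nontrivial coproduct. So the $\kappa$-clustered equations of [JMU] cannot be replaced by equations with fewer than $\kappa$ variables, even for the empty signature.

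## 6. Quantitative algebras

A quantitative $\Sigma$-algebra is an extended metric space with operations that are nonexpansive for the supremum metric. Let $c$ be an infinite regular cardinal.

A quotient is *$c$-reflexive* if every subset of its codomain of size less than $c$ lifts isometrically. A *$c$-variety* is a class closed under such quotients, subalgebras and products. A *$c$-basic equation* has the form
$$x_i=_{\varepsilon_i}y_i\ (i\in I)\ \vdash\ s=_\varepsilon t,\qquad |I|<c.$$
Here the $x_i,y_i$ are variables, $s,t$ are terms, and $=_\varepsilon$ means distance at most $\varepsilon$.

In [MPP, Theorem 3.13(2)] it is asserted, for finite or countable arities, that every $\aleph_0$-variety is defined by $\aleph_0$-basic equations. Milius and Urbat recover the variety theorem of [MPP] except when $c=\aleph_0$ and some arity is countably infinite [MU, Appendix B.5]. In that case the assertion is false.

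**Theorem E.** *Every $c$-variety of quantitative $\Sigma$-algebras is defined by $c$-basic equations if and only if every symbol of $\Sigma$ has arity less than $c$.*

*Proof.* The "if" direction is proved in [MU, Appendix B.5]. For the converse, let $\sigma$ have arity $n\ge c$. Let $\mathcal V$ be defined by
$$x_i=_1y_i\ (i<n)\ \vdash\ \sigma((x_i)_i)=_0\sigma((y_i)_i),$$
with all variables distinct. This class is closed under subalgebras and products. It is closed under $c$-reflexive quotients because each pair can be lifted separately.

For $J\subseteq n$, define an algebra $A_J$ on the set $\{a_i,b_i:i<n\}\sqcup\{0,1\}$. Put $d(0,1)=1$, and $d(a_i,b_i)=1$ for $i\in J$. All other pairs of distinct points have distance $2$. Put
$$\sigma((z_i)_i)=\begin{cases}1&\text{if }|\{i:z_i=b_i\}|\ge c,\\0&\text{otherwise.}\end{cases}$$
All other operations are constantly $0$. The operations are nonexpansive, since distinct tuples have distance at least $1$.

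Suppose that $|J|<c$ and that $d(z_i,z_i')\le1$ for all $i$. For $i\notin J$, we have $z_i=b_i$ if and only if $z_i'=b_i$. So $\sigma$ takes the same value on both tuples, and $A_J\in\mathcal V$. On the other hand, the tuples $(a_i)_i$ and $(b_i)_i$ show that $A_n\notin\mathcal V$.

Take a $c$-basic equation valid in $\mathcal V$, and an assignment satisfying its premises in $A_n$. Each premise involves at most one pair $\{a_i,b_i\}$. So the assignment also satisfies the premises in some $A_J$ with $|J|<c$, and the conclusion holds there.

The identity map $A_J\to A_n$ is a nonexpansive homomorphism, so the conclusion holds in $A_n$ too. Thus $A_n$ satisfies every $c$-basic equation valid in $\mathcal V$, although $A_n\notin\mathcal V$. ∎

## 7. Closed congruences do not suffice

The lattice form of the HSP theorem [MU, Theorem 3.15] matches varieties with equational theories. For finite semigroups or monoids, theories amount to substitution-invariant families of *profinite* congruences on free profinite algebras. A congruence is profinite if its quotient is.

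Almeida and Klíma [AK1] conjectured that every closed fully invariant congruence on such an algebra is profinite. This would give a complete logic of profinite equations, a problem also raised in [MU, §6]. They later refuted the version for unary algebras, and recorded the semigroup case as open [AK2, §4].

Below, $x^\omega$ denotes the idempotent $\lim x^{k!}$.

**Theorem F.** *There are elements $u,v$ of the free profinite semigroup on $\{a,b\}$ with the following properties. Every finite semigroup satisfying the pseudoidentities*
$$u=v,\qquad (ab)^\omega a=(ab)^\omega\tag{2}$$
*also satisfies*
$$(aba)^\omega=(abb)^\omega.\tag{3}$$
*But (3) does not belong to the closed fully invariant congruence generated by (2). That congruence is therefore not profinite. The same holds for monoids.*

The idea of gluing infinite words into a connected space comes from [AK2, §3]. The new step is to choose the glued points generically, so that substitutions cannot create chains of identifications.

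*Proof.* Let $D=\{a,b\}$, and let $\widehat{D^*}$ be the free profinite monoid. Write $t^\infty$ for the infinite word $ttt\cdots$. Define a substitution $\chi$ by $\chi(a)=aba$ and $\chi(b)=abb$.

Let $\mathcal F$ be the countable set of continuous maps $D^{\mathbb N}\to D^{\mathbb N}$ of the form
$$z\mapsto w\,\varphi\chi(z),$$
where $w\in D^*$ and $\varphi$ is an endomorphism of $D^*$ with $\varphi(ab)\ne\varphi(ba)$.

**Step 1: each map in $\mathcal F$ is injective.** We use a standard fact: nonempty words $x,y$ commute if $x\zeta=y\zeta'$ for infinite products $\zeta,\zeta'$ of $x$ and $y$.

To see this, assume by symmetry that $y=xy'$. If $y'$ is nonempty, cancelling $x$ gives a relation of the same kind for $x$ and $y'$. Induction on $|xy|$ finishes the argument. Hence $\varphi$ and $\chi$ are injective on infinite words.

**Step 2: distinct maps in $\mathcal F$ agree on no nonempty open set.** Write the maps as $f(z)=w\psi(z)$ and $g(z)=w'\psi'(z)$, with substitutions $\psi,\psi'$. Suppose that they agree on $tD^{\mathbb N}$.

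By symmetry, assume that $w'\psi'(t)=w\psi(t)s$ for a finite word $s$. Cancelling gives $\psi(z)=s\psi'(z)$ for all $z\in D^{\mathbb N}$. So $ws\zeta=w'\zeta$ for all $\zeta$ in the infinite set $\psi'(tD^{\mathbb N})$.

For distinct finite words $x,x'$, the equation $x\zeta=x'\zeta$ has at most one solution. Hence $ws=w'$, and $f=g$.

**Step 3: the choice of $u$ and $v$.** By the Baire category theorem, there is $(\xi,\eta)\in aD^{\mathbb N}\times bD^{\mathbb N}$ such that the words
$$f(\xi),\ f(\eta)\qquad(f\in\mathcal F)$$
are pairwise distinct and all differ from $(aba)^\infty$. Indeed, by Steps 1 and 2, each of the countably many forbidden equalities defines a closed nowhere dense set.

Let $u,v\in\widehat{D^*}$ be cluster points of the sequences $\chi(\xi_1\cdots\xi_k)$ and $\chi(\eta_1\cdots\eta_k)$, respectively. Both lie in the free profinite semigroup.

**Step 4: (2) implies (3) in finite models.** Let $N$ be a finite model of (2), with an identity adjoined in the semigroup case. Let $\theta\colon\widehat{D^*}\to N$ extend an assignment of $a,b$ in the model.

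For $t\in N$ and $x,y$ in the model, $txy=t$ implies
$$tx=t(xy)^\omega x=t(xy)^\omega=t.\tag{4}$$
A word of length $|N|$ has two distinct prefixes with the same image $t$ under $\theta\chi$. Both $\chi(a)$ and $\chi(b)$ have $a$ and $ab$ as proper prefixes. So (4) gives $t\theta(a)=t=t\theta(ab)$, and hence $t\theta(b)=t$.

It follows that $\Phi(z)=\lim_k\theta\chi(z_1\cdots z_k)$ exists for $z\in D^{\mathbb N}$ and depends only on the first $|N|$ letters of $z$. Moreover,
$$\Phi(wz)=\theta\chi(w)\Phi(z),\qquad \Phi(\xi)=\theta(u)=\theta(v)=\Phi(\eta).$$
Thus $\Phi(w\xi)=\Phi(w\eta)$ for every finite word $w$.

If $\Phi$ is constant on each of $waD^{\mathbb N}$ and $wbD^{\mathbb N}$, it is therefore constant on $wD^{\mathbb N}$. By downward induction on $|w|$, the map $\Phi$ is constant. The equality $\Phi(a^\infty)=\Phi(b^\infty)$ is (3).

**Step 5: (3) is not generated by (2).** Let $M=D^*\cup D^{\mathbb N}$ be the monoid of words under concatenation, with infinite words as left zeros. It is profinite, being the inverse limit of its truncations to bounded length.

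Let $\approx$ consist of the diagonal of $M$, the pairs $(f(\xi),f(\eta))$ for $f\in\mathcal F$, and their reverses. By Step 3, it is an equivalence relation, and $\{(aba)^\infty\}$ is one of its classes.

The relation $\approx$ is a congruence. Right multiplication fixes infinite words. Left multiplication by a finite word preserves $\mathcal F$, and left multiplication by an infinite word is constant.

It is also closed. The words $w\varphi\chi(\xi)$ and $w\varphi\chi(\eta)$ share the prefix $w\varphi(ab)$. For each bound, only finitely many pairs $(w,\varphi)$ give a prefix shorter than that bound. So the off-diagonal pairs accumulate only on the diagonal.

Let $\Theta$ consist of the pairs $(s,t)$ such that $\theta(s)\approx\theta(t)$ for every continuous homomorphism $\theta\colon\widehat{D^*}\to M$. This is a closed fully invariant congruence. It does not contain (3), as the homomorphism fixing $a$ and $b$ shows.

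It contains the second pair in (2), because in $M$ either $x=y=1$ or $(xy)^\omega$ is a left zero. For the pair $(u,v)$ there are three cases.

- If $\theta(a)$ or $\theta(b)$ is infinite, then $\theta(u)=\theta(ab)=\theta(v)$.
- If both are finite and commute, they are powers of one word $t$. Then $\theta(u)$ and $\theta(v)$ are both empty or both equal to $t^\infty$.
- Otherwise, $\theta$ restricts to a substitution $\varphi$ as in the definition of $\mathcal F$. Then $\theta(u)=\varphi\chi(\xi)\approx\varphi\chi(\eta)=\theta(v)$.

So $\Theta$ contains (2) but not (3). The same is true of its restriction to the free profinite semigroup, which is again a closed fully invariant congruence.

Finally, consider the quotient by the closed fully invariant congruence generated by (2). Each of its finite continuous quotients satisfies (2), and hence (3) by Step 4. The two sides of (3) are thus distinct elements that no finite quotient separates. So this quotient is not profinite. ∎
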